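\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}
\def\id{\mathrm{id}}
\def\supp{\operatorname{supp}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\CCC{\mathfrak{C}}
\def\LLL{\mathfrak{L}}
\def\CCR{\mathfrak{CCR}}
\def\Open{\mathbf{Open}}
\def\COpen{\mathbf{COpen}}

\title{A direct proof of the linear CS/WZW correspondence in AQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

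\begin{abstract}
\noindent Benini, Grant-Stuart and Schenkel constructed the linear Chern-Simons/Wess-Zumino-Witten system as an algebraic quantum field theory (AQFT) on $3$-manifolds with Lorentzian boundary, reduced it to an AQFT on a surface, and identified the boundary theory with a chiral free boson. This paper gives a short and elementary proof of these results under the same hypotheses. The dimensional reduction is obtained on all regions at once, so that the time-slice axiom becomes a corollary and no strictification theorem is needed.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Chern-Simons theory on a $3$-manifold with boundary gives rise to chiral currents on the boundary. This Chern-Simons/Wess-Zumino-Witten (CS/WZW) correspondence goes back to \cite{Witten,EMSS}. For abelian structure group, Gwilliam, Rabinovich and Williams \cite{GRW} made it a theorem about factorization algebras, with a Riemann surface as boundary. Benini, Grant-Stuart and Schenkel \cite{BGS} then treated Lorentzian boundaries in homotopical algebraic quantum field theory (AQFT).

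Our aim is to simplify the proof of the main result of \cite{BGS}. Let $M$ be an oriented $3$-manifold with time-oriented Lorentzian boundary. Suppose that $\bbR$ acts properly on $M$, that the orbits in $\partial M$ are null curves of a fixed chirality, and let $B$ be the orbit space. The result has three parts.
\begin{itemize}
\item[(A)] Linear Chern-Simons theory with the corresponding (anti-)self-dual boundary condition has Green's homotopies. Quantizing their Poisson structure gives an AQFT $\AAA$ on $M$ that satisfies Einstein causality and the homotopy time-slice axiom \cite[Proposition 3.28 and Corollary 4.7]{BGS}.
\item[(B)] The AQFT $\AAA$ is equivalent to an AQFT $\BBB$ on the surface $B$ \cite[Section 5, Corollary 5.5]{BGS}.
\item[(C)] The restriction of $\BBB$ to a collar of $\partial B$ is weakly equivalent to the chiral free boson on $\partial B$ \cite[Corollary 6.3]{BGS}.
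\end{itemize}

The only earlier proof known to us is the original one. It builds Green's homotopies on $\partial M$ with the help of an invariant (anti-)self-dual form and then extends them to $M$. It obtains the time-slice axiom by adapting an argument with Cauchy surfaces from \cite{BMSmodels}. It then localizes the category of regions and applies the model categorical strictification theorem of \cite{BCS}. Two further quasi-isomorphisms are needed for (B) and (C), each proven with its own quasi-inverse and cochain homotopy. We replace these steps by three observations.
\begin{itemize}
\item[(1)] The boundary condition says that a form pulls back to zero on each orbit in $\partial M$. Integration along orbits visibly respects this condition.
\item[(2)] On \emph{every} region on which $\AAA$ is defined, fiber integration to $B$ is surjective and its kernel is contracted by the forward Green's homotopy. This one fact gives both (B) and the time-slice axiom.
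\item[(3)] The formula for the backward Green's homotopy, read in the collar direction, contracts the compactly supported de Rham complex of a collar. Imposing the boundary condition creates exactly one cohomology group, the space of boundary values. Its Poisson structure is given by Stokes' theorem.
\end{itemize}
Thus a single homotopy formula is verified, and it is used twice. Besides textbook material, the only input is the general fact that canonical quantization preserves quasi-isomorphisms, which \cite{BGS} uses as well.

The theories and comparison maps below are those of \cite{BGS}, where the boundary comparison is modeled on \cite[Theorem 4.1]{GRW}. The tools are classical, and our contribution is the way they are combined. The homotopy formula is the one behind the Poincar\'e lemma \cite[Section 4]{BottTu}. The support argument in (2) is borrowed from the exact sequence of a wave operator \cite[Theorem 3.4.7]{BGP}, which was generalized to complexes in \cite{BMS}. Observation (3) is a cochain version of the description of edge currents by Balachandran, Bimonte, Gupta and Stern \cite[Section 2]{BBGS}. No statement of \cite{BGS} is used in our proofs.

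The paper is organized as follows. Section \ref{sec:boundary} introduces the model and proves (1). Section \ref{sec:green} constructs the Green's homotopies and proves (2), see Proposition \ref{prop:reduction}. In Section \ref{sec:AQFT} we deduce (A) and (B), see Corollary \ref{cor:main}, and discuss the dependence on the $\bbR$-action. Section \ref{sec:boson} proves (3) and hence (C), see Corollary \ref{cor:boson}. Appendix \ref{app:product} recalls why $M$ is a product $\bbR\times B$.

\paragraph{Notation and conventions:} For a cochain complex $E$, the shift $E[p]$ has components $E[p]^i=E^{i+p}$ and differential $(-1)^p\,\dd$. The degree $|v|$ of an element always includes such shifts. A subscript $\cc$ means compact support, and compactly supported forms are tacitly extended by zero. Integrals of forms of non-top degree are zero.

A \emph{Poisson complex} $(E,\tau)$ is a real cochain complex with a cochain map $\tau:E\otimes E\to\bbR$ satisfying $\tau(v\otimes w)=-(-1)^{|v||w|}\,\tau(w\otimes v)$. Its quantization $\CCR(E,\tau)$ is the unital differential graded $\ast$-algebra (dg-algebra) over $\bbC$ generated by the self-adjoint elements $v\in E$, subject to
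\begin{equation}\label{eqn:CCR}
v\,w-(-1)^{|v||w|}\,w\,v=\mathrm{i}\,\tau(v\otimes w)\,1\quad.
\end{equation}
This is functorial for cochain maps that preserve the Poisson structures. By \cite[Proposition 5.3]{BBS}, \emph{if such a map $f$ is a quasi-isomorphism, then so is $\CCR(f)$.} (By the Poincar\'e-Birkhoff-Witt theorem, $\CCR(E,\tau)$ is naturally isomorphic as a complex to $\mathrm{Sym}(E\otimes\bbC)$, and $\mathrm{Sym}$ commutes with cohomology in characteristic $0$.) A \emph{weak equivalence} between functors with values in dg-algebras is a natural transformation whose components are quasi-isomorphisms.

\section{\label{sec:boundary}The boundary condition along null orbits}
In this section we fix the geometry and rewrite the boundary condition in a form that no longer mentions the metric.

\paragraph{Geometry:} Let $M$ be an oriented $3$-manifold whose boundary carries the induced orientation (outward normal first), a Lorentzian metric and a time-orientation. Let $(e_0,e_1)$ be a local oriented orthonormal frame of $\partial M$ with $e_0$ timelike and future-directed. The Hodge operator acts on the dual frame by $\ast e^0=-e^1$ and $\ast e^1=-e^0$. Fix a sign $\pm$. The space $\Omega^\pm(\partial M)$ of $1$-forms with $\ast\alpha=\pm\alpha$ consists locally of the multiples of $e^0\mp e^1$. A flow on $\partial M$ is \emph{$\pm$-chiral} if its generator is everywhere a positive multiple of $e_0\pm e_1$. Our standing hypothesis is \cite[Assumption 3.23]{BGS}.

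\begin{assu}\label{assu:flow}
We are given a smooth $\bbR$-action $\Theta$ on $M$ that restricts to a $\pm$-chiral flow on $\partial M$ and is proper, i.e.\ the map $(s,p)\mapsto(p,\Theta_s p)$ is proper.
\end{assu}

By Lemma \ref{lem:product} we may write $M=\bbR\times B$ with $\Theta_s(t,x)=(t+s,x)$, where $B$ is a surface with boundary. The projection $\pi:M\to B$ is the quotient by $\Theta$. We orient $B$ and $\partial B$ so that $M=\bbR\times B$ and $\partial M=\bbR\times\partial B$ have the product orientations. Since the outward normal has to be moved past $\partial_t$, Stokes' theorem takes the form
\begin{equation}\label{eqn:Stokes}
\int_V\dd\gamma=-\int_{\partial V}\gamma\quad,
\end{equation}
for $V\subseteq B$ open, $\partial V=V\cap\partial B$ and $\gamma\in\Omega^1_\cc(V)$. Each form on $M$ decomposes uniquely as $\alpha=\dd t\wedge a_t+b_t$, where $a_t$ and $b_t$ are smooth families of forms on $B$. Writing $\dd_B$ for the differential along $B$, we have
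\begin{equation}\label{eqn:d}
\dd\alpha=\dd t\wedge(\partial_t b_t-\dd_B a_t)+\dd_B b_t\quad.
\end{equation}

\paragraph{Boundary conditions:} For $U\subseteq M$ open, let $\Omega^\bullet_\LLL(U)\subseteq\Omega^\bullet(U)$ be the subcomplex defined by the \emph{(anti-)self-dual boundary condition}: $0$-forms vanish on $U\cap\partial M$, $1$-forms pull back to elements of $\Omega^\pm(U\cap \partial M)$, and forms of higher degree are unrestricted. The fields of the bulk/boundary system on $U$ are $\Omega^\bullet_\LLL(U)[1]$, and its linear observables are $\Omega^\bullet_{\LLL,\cc}(U)[2]$. For $V\subseteq B$ open, let $\Omega^\bullet_\partial(V)\subseteq\Omega^\bullet(V)$ be the subcomplex in which $0$-forms vanish on $\partial V$ and all other forms are unrestricted.

\begin{lem}\label{lem:boundary}
A form $\alpha=\dd t\wedge a_t+b_t$ lies in $\Omega^\bullet_\LLL(M)$ if and only if $a_t,b_t\in\Omega^\bullet_\partial(B)$ for all $t$.
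\end{lem}
\begin{proof}
The covector $e^0\mp e^1$ spans the annihilator of $e_0\pm e_1$, so $\Omega^\pm(\partial M)$ consists of the $1$-forms that annihilate $\partial_t$. Hence the boundary condition says for a $1$-form that the function $a_t$ vanishes on $\partial B$, and for a $0$-form that the function $b_t$ does. All other coefficients have positive degree and are unrestricted on both sides.
\end{proof}

\begin{rem}
Equivalently, $\alpha$ pulls back to zero on each orbit in $\partial M$. The metric is not used again. Everything below therefore also holds when the sign $\pm$ is chosen separately on each component of $\partial M$, a case that is mentioned but not treated in \cite[Section 2]{BGS}.
\end{rem}

\section{\label{sec:green}Green's homotopies and fiber integration}
The goal of this section is to compare the linear observables on a region of $M$ with forms on its image in $B$.

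\paragraph{Regions:} For $S\subseteq M$, put $J^\uparrow(S):=\bigcup_{s\geq0}\Theta_s(S)$ and $J^\downarrow(S):=\bigcup_{s\leq0}\Theta_s(S)$. An open set $U\subseteq M$ is \emph{convex} if $J^\uparrow(U)\cap J^\downarrow(U)\subseteq U$.

Let $K\subseteq[-T,T]\times B$ be compact. If $\Theta_{s_n}p_n$ converges with $p_n\in K$, then $s_n$ is bounded, so $(s_n,p_n)$ has a convergent subsequence. Hence $J^\uparrow(K)$ and $J^\downarrow(K)$ are closed. Their intersection lies in $[-T,T]\times\pi(K)$ and is therefore compact.

\paragraph{Green's homotopies:} For $\alpha=\dd t\wedge a_t+b_t\in\Omega^\bullet_{\LLL,\cc}(M)$ we define
\begin{equation}\label{eqn:G}
G^\uparrow\alpha:=\int_{-\infty}^t a_s\,\dd s\quad,\qquad
G^\downarrow\alpha:=-\int_t^{\infty}a_s\,\dd s\quad,\qquad
\pi_\ast\alpha:=\int_{-\infty}^\infty a_s\,\dd s\quad.
\end{equation}
The first two are forms on $M$ without $\dd t$-component, and the third is a form on $B$. These are the operators of \cite[Section 3.2]{BGS}. They do not depend on the product decomposition, since for instance $G^\uparrow\alpha=\int_{-\infty}^0\Theta_s^\ast(\iota_{\partial_t}\alpha)\,\dd s$.

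\begin{lem}\label{lem:green}
We have $G^{\uparrow/\downarrow}\alpha\in\Omega^\bullet_\LLL(M)$ and $\pi_\ast\alpha\in\Omega^\bullet_{\partial,\cc}(B)$. The operators $G^{\uparrow/\downarrow}$ are forward/backward Green's homotopies, which means that
\begin{equation}\label{eqn:homotopy}
\dd\,G^{\uparrow/\downarrow}\alpha+G^{\uparrow/\downarrow}\,\dd\alpha=\alpha\quad,\qquad
\supp\big(G^{\uparrow/\downarrow}\alpha\big)\subseteq J^{\uparrow/\downarrow}(\supp\alpha)\quad.
\end{equation}
Moreover, $G^\uparrow-G^\downarrow=\pi^\ast\pi_\ast$ and $\pi_\ast\,\dd=-\dd\,\pi_\ast$.
\end{lem}
\begin{proof}
The boundary conditions follow from Lemma \ref{lem:boundary}, because an integral of functions that vanish on $\partial B$ vanishes on $\partial B$. By \eqref{eqn:d} and the fundamental theorem of calculus,
\begin{equation}\label{eqn:computation}
\dd\,G^\downarrow\alpha=\dd t\wedge a_t-\int_t^\infty\dd_B a_s\,\dd s\quad,\qquad
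G^\downarrow\,\dd\alpha=b_t+\int_t^\infty\dd_B a_s\,\dd s\quad,
\end{equation}
and these add up to $\alpha$. In the same way, $\pi_\ast\dd\alpha=-\int_\bbR\dd_Ba_s\,\dd s=-\dd\pi_\ast\alpha$. The identity $G^\uparrow=G^\downarrow+\pi^\ast\pi_\ast$ is clear from \eqref{eqn:G}, and it gives the homotopy formula for $G^\uparrow$. Finally, $G^{\uparrow/\downarrow}\alpha$ vanishes outside the closed set $J^{\uparrow/\downarrow}(\supp\alpha)$ by \eqref{eqn:G}.
\end{proof}

\begin{propo}\label{prop:reduction}
For every convex open set $U\subseteq M$, the cochain map
\begin{equation}\label{eqn:pi}
\pi_\ast\,:\,\Omega^\bullet_{\LLL,\cc}(U)[2]\,\longrightarrow\,\Omega^\bullet_{\partial,\cc}(\pi(U))[1]
\end{equation}
is surjective with acyclic kernel. In particular, it is a quasi-isomorphism.
\end{propo}
\begin{proof}
The set $\pi(U)$ is covered by open sets $V$ such that $I\times V\subseteq U$ for some non-empty open interval $I$. By a partition of unity, it suffices to find a preimage for each $\beta\in\Omega^\bullet_{\partial,\cc}(V)$. Take $\rho(t)\,\dd t\wedge\beta$, where $\rho\in C^\infty_\cc(I)$ has integral $1$. This form satisfies the boundary condition by Lemma \ref{lem:boundary}.

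Now let $\alpha$ lie in the kernel and put $K:=\supp\alpha$. Then $G^\uparrow\alpha=G^\downarrow\alpha$, so this form is supported in $J^\uparrow(K)\cap J^\downarrow(K)$. That set is compact, and it lies in $U$ by convexity. Hence $G^\uparrow\alpha\in\Omega^\bullet_{\LLL,\cc}(U)$. Having no $\dd t$-component, $G^\uparrow\alpha$ again lies in the kernel of $\pi_\ast$. So $G^\uparrow$ maps the kernel to itself, and it is a contracting homotopy by \eqref{eqn:homotopy}.
\end{proof}

\section{\label{sec:AQFT}The AQFT and its dimensional reduction}
We now quantize Proposition \ref{prop:reduction} and read off statements (A) and (B).

\paragraph{The axioms:} For a manifold $N$, let $\Open(N)$ be the category of non-empty open subsets and inclusions, with disjoint subsets called \emph{orthogonal}. Let $\COpen(M)$ be the category of non-empty convex open subsets of $M$ and inclusions. Two of its objects $U_1$ and $U_2$ are \emph{orthogonal} if no orbit meets both, i.e.\ $\pi(U_1)\cap\pi(U_2)=\varnothing$. An inclusion $U\subseteq U'$ is \emph{Cauchy} if $\pi(U)=\pi(U')$. Images and preimages define functors $\pi:\COpen(M)\to\Open(B)$ and $\pi^{-1}:\Open(B)\to\COpen(M)$ that preserve orthogonality and satisfy $\pi\circ\pi^{-1}=\id$.

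An \emph{AQFT} on one of these categories is a functor to dg-algebras that satisfies \emph{Einstein causality}: the algebras of two orthogonal subregions of a region have graded commuting images in the algebra of that region. An AQFT on $\COpen(M)$ satisfies the \emph{homotopy time-slice axiom} if it sends Cauchy inclusions to quasi-isomorphisms.

\paragraph{Poisson structures:} For homogeneous $\varphi,\psi\in\Omega^\bullet_{\LLL,\cc}(U)[2]$ and $\alpha,\beta\in\Omega^\bullet_{\partial,\cc}(V)[1]$, put
\begin{equation}\label{eqn:Poisson}
\tau(\varphi\otimes\psi):=(-1)^{|\varphi|}\int_M\varphi\wedge(G^\uparrow-G^\downarrow)\psi\quad,\qquad
\sigma(\alpha\otimes\beta):=(-1)^{|\alpha|}\int_B\alpha\wedge\beta\quad.
\end{equation}
These are the pairings $\tau_{(0)}$ and $\sigma_{(0)}$ of \cite{BGS}, with the signs from the shifts multiplied out. Both are compatible with extension by zero.

\begin{lem}\label{lem:Poisson}
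Both $\sigma$ and $\tau$ are Poisson structures, and $\tau=\sigma\circ(\pi_\ast\otimes\pi_\ast)$.
\end{lem}
\begin{proof}
The pairing $\sigma$ is antisymmetric on two $1$-forms and symmetric on a $0$-form and a $2$-form, so it is graded antisymmetric. To see that it is a cochain map, it therefore suffices to consider $f\otimes A$ with $f$ a $0$-form and $A$ a $1$-form. The differential of this element is $-\dd f\otimes A+f\otimes\dd A$. On it, $\sigma$ takes the value $-\int_B\dd(fA)$, which is zero because $f$ vanishes on $\partial B$.

The form $(G^\uparrow-G^\downarrow)\psi=\pi^\ast\pi_\ast\psi$ is independent of $t$ and has no $\dd t$-component. So only the $\dd t$-component of $\varphi$ contributes to \eqref{eqn:Poisson}, and integrating first over $t$ gives $\tau(\varphi\otimes\psi)=\sigma(\pi_\ast\varphi\otimes\pi_\ast\psi)$. Since \eqref{eqn:pi} is a cochain map, $\tau$ is a Poisson structure too.
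\end{proof}

\paragraph{The two theories:} Extension by zero makes
\begin{equation}
\AAA(U):=\CCR\big(\Omega^\bullet_{\LLL,\cc}(U)[2],\tau\big)\quad,\qquad
\BBB(V):=\CCR\big(\Omega^\bullet_{\partial,\cc}(V)[1],\sigma\big)
\end{equation}
into functors on $\COpen(M)$ and $\Open(B)$, respectively.

\begin{cor}\label{cor:main}
Under Assumption \ref{assu:flow}, the following holds.
\begin{itemize}
\item[(a)] The functors $\AAA$ and $\BBB$ are AQFTs.
\item[(b)] Fiber integration induces weak equivalences
\begin{equation}\label{eqn:equivalence}
\AAA\,\stackrel{\sim}{\Longrightarrow}\,\BBB\circ\pi\qquad\text{and}\qquad
\AAA\circ\pi^{-1}\,\stackrel{\sim}{\Longrightarrow}\,\BBB\quad.
\end{equation}
\item[(c)] The AQFT $\AAA$ satisfies the homotopy time-slice axiom.
\end{itemize}
\end{cor}
\begin{proof}
(a) The pairing $\sigma$ vanishes on forms with disjoint supports. By Lemma \ref{lem:Poisson}, $\tau$ vanishes on forms supported in orthogonal regions. In both cases the generators graded commute by \eqref{eqn:CCR}, and hence so do the subalgebras they generate.

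(b) The maps \eqref{eqn:pi} are natural in $U$, preserve the Poisson structures and are quasi-isomorphisms. Applying $\CCR$ gives the first weak equivalence. Its components at $U=\pi^{-1}(V)$ form the second.

(c) If $U\subseteq U'$ is Cauchy, the composite $\AAA(U)\to\AAA(U')\to\BBB(\pi(U'))=\BBB(\pi(U))$ is the component of (b) at $U$. This composite and its second arrow are quasi-isomorphisms, and hence so is its first arrow.
\end{proof}

\begin{rem}
By \eqref{eqn:equivalence}, each of $\AAA$ and $\BBB$ determines the other up to weak equivalence. This contains the equivalence of \cite[Section 5]{BGS}, which consists of the second map in \eqref{eqn:equivalence} together with a weak equivalence between $\AAA$ and its strictification $\AAA\circ\pi^{-1}\circ\pi$. The latter is given by (c), applied to the Cauchy inclusions $U\subseteq\pi^{-1}(\pi(U))$. Note that $\BBB\circ\pi$ is itself a model for $\AAA$ that sends Cauchy inclusions to identities.
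\end{rem}

\paragraph{Dependence on the action:} For completeness we also recover the supplement \cite[Corollary 5.9]{BGS}. It is not needed for (A)--(C), and here our argument is essentially the original one.

\begin{cor}\label{cor:independence}
Suppose that each component of $M$ has more than one end. Let $\BBB$ and $\BBB'$ be the reduced theories of two actions as in Assumption \ref{assu:flow}. Then there is an orientation-preserving diffeomorphism $f:B\to B'$, and $\BBB'\circ f\cong\BBB$.
\end{cor}
\begin{proof}
We may assume that $M$ is connected. Suppose that $B$ is not compact, and let $K\subseteq B$ be compact. The complement of $[-T,T]\times K$ is the union of the connected sets $\{t>T\}$ and $\{t<-T\}$ and of the orbits over $B\setminus K\neq\varnothing$, each of which meets both sets. So this complement is connected, and $M$ has only one end, a contradiction.

Thus $B$ is compact, and so is $B'$. Both have the Euler characteristic of $M$, and both have as many boundary circles as $\partial M$ has components. These two numbers classify compact connected orientable surfaces \cite[Chapter 9, Theorem 3.7]{Hirsch}. Each such surface admits a reflection, so we may choose $f$ to preserve orientations. Pullback along $f$ preserves $\Omega^\bullet_{\partial,\cc}$ and $\sigma$, and applying $\CCR$ gives the isomorphism.
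\end{proof}

\section{\label{sec:boson}The chiral free boson on the boundary}
On regions $V$ that do not meet $\partial B$ there is no boundary condition, and $\BBB(V)$ is the usual quantization of linear Chern-Simons theory on a surface. This section identifies $\BBB$ near the boundary.

\paragraph{The comparison map:} Choose any collar $[0,1)\times\partial B\subseteq B$, with coordinate $r$ on $[0,1)$. On $\Open(\partial B)$ we have the restricted theory $\BBB|_{\partial B}(W):=\BBB([0,1)\times W)$ and the \emph{chiral free boson}
\begin{equation}
\CCC(W):=\CCR\big(\Omega^0_\cc(W),\upsilon\big)\quad,\qquad
\upsilon(\varphi\otimes\psi):=-\int_W\varphi\,\dd\psi\quad,
\end{equation}
where $\Omega^0_\cc(W)$ sits in degree $0$. Both are AQFTs, because $\sigma$ and $\upsilon$ vanish on forms with disjoint supports. Fix $\chi\in C^\infty_\cc([0,1))$ with $\chi(0)=1$ and define
\begin{equation}\label{eqn:kappa}
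\kappa\,:\,\Omega^0_\cc(W)\,\longrightarrow\,\Omega^\bullet_{\partial,\cc}\big([0,1)\times W\big)[1]\quad,\qquad
\varphi\,\longmapsto\,-\dd(\chi\,\varphi)\quad.
\end{equation}
This is a cochain map, since its values are closed, and it is natural in $W$. It is the map of \cite[Section 6]{BGS} for the $1$-form $\omega=-\dd\chi$.

\begin{propo}\label{prop:collar}
The map $\kappa$ is a quasi-isomorphism and preserves the Poisson structures.
\end{propo}
\begin{proof}
Put $V:=[0,1)\times W$ and write forms on $V$ as $\alpha=\dd r\wedge a_r+b_r$. The operator $h\alpha:=-\int_r^1a_s\,\dd s$ preserves compact supports, since it preserves the property of being supported in $[0,c]\times K$, for $c<1$ and $K\subseteq W$ compact. The computation \eqref{eqn:computation}, with $r$ in place of $t$, gives $\dd h+h\dd=\id$. Hence the sequence
\begin{equation}
0\longrightarrow\Omega^0_\cc(V)\stackrel{\dd}{\longrightarrow}\Omega^1_\cc(V)\stackrel{\dd}{\longrightarrow}\Omega^2_\cc(V)\longrightarrow0
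\end{equation}
is exact. The boundary condition only replaces its first term by the subspace $\Omega^0_{\partial,\cc}(V)$. So the cohomology of $\Omega^\bullet_{\partial,\cc}(V)[1]$ is concentrated in degree $0$, where it equals
\begin{equation}
\dd\Omega^0_\cc(V)\big/\dd\Omega^0_{\partial,\cc}(V)\,\cong\,\Omega^0_\cc(V)\big/\Omega^0_{\partial,\cc}(V)\,\cong\,\Omega^0_\cc(W)\quad.
\end{equation}
The first isomorphism holds because $\dd$ is injective on $\Omega^0_\cc(V)$, and the second is restriction to $r=0$. Together they send the class of $\kappa(\varphi)$ to $-\varphi$, so $\kappa$ is a quasi-isomorphism. Finally, \eqref{eqn:Stokes} gives
\begin{equation}
\sigma(\kappa\varphi\otimes\kappa\psi)=\int_V\dd\big(\chi\varphi\,\dd(\chi\psi)\big)=-\int_W\varphi\,\dd\psi=\upsilon(\varphi\otimes\psi)\quad.\qedhere
\end{equation}
\end{proof}

Applying $\CCR$ yields statement (C).

\begin{cor}\label{cor:boson}
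The natural transformation $\CCR(\kappa):\CCC\Longrightarrow\BBB|_{\partial B}$ is a weak equivalence of AQFTs on $\Open(\partial B)$.
\end{cor}

\begin{ex}
Let $W$ be a boundary circle, and let $\omega\in\Omega^1_\cc((\tfrac12,1))$ have integral $1$. As a bulk observable on $(\tfrac12,1)\times W$, the form $\omega$ measures the holonomy of flat connections around $W$. For $\chi(r):=\int_r^1\omega$, formula \eqref{eqn:kappa} gives $\kappa(1)=\omega$. So the holonomy observable is the image of the zero mode of the chiral boson, as in \cite[Example 6.4]{BGS}.
\end{ex}

\appendix

\section{\label{app:product}Technical details}
The following fact is standard. We include the usual averaging argument because $M$ has a boundary.

\begin{lem}\label{lem:product}
Let $\Theta$ be a proper smooth $\bbR$-action on a manifold $M$ with boundary. Then there are a manifold $B$ with boundary and a diffeomorphism $M\cong\bbR\times B$ that turns $\Theta$ into translation in the first factor.
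\end{lem}
\begin{proof}
The quotient map $q:M\to M/\bbR$ is open, and the orbit relation is closed by properness. So $M/\bbR$ is locally compact, second countable and Hausdorff. Using a compact exhaustion of $M/\bbR$, choose functions $0\leq f_i\in C^\infty_\cc(M)$ such that the sets $q(\{f_i>0\})$ cover $M/\bbR$ and the family of sets $q(\supp f_i)$ is locally finite. Put $f:=\sum_if_i$. For each $p$, the function $s\mapsto f(\Theta_sp)$ is not identically zero, and by properness its support is bounded, locally uniformly in $p$. Hence
\begin{equation}
t(p):=-\int_\bbR s\,f(\Theta_sp)\,\dd s\,\bigg/\int_\bbR f(\Theta_sp)\,\dd s
\end{equation}
is smooth, and a change of variables gives $t(\Theta_sp)=t(p)+s$. As $\Theta$ preserves $\partial M$, both $t$ and $t|_{\partial M}$ are submersions. So $B:=t^{-1}(0)$ is a manifold with boundary $B\cap\partial M$. The map $\bbR\times B\to M$, $(s,x)\mapsto\Theta_sx$, has the smooth inverse $p\mapsto(t(p),\Theta_{-t(p)}p)$.
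\end{proof}

\end{document}
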